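# Heights of the Yule tree and the binary search tree: the exact rate of convergence and a disproof of Robson's convergence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corre proved that the law of the height of the Yule tree, and that of the random binary search tree, is approximated by a continuous profile sampled on a moving lattice. We find the next term in the centring, which shows that his approximation has error of exact order $t^{-1/2}$, respectively $(\log n)^{-1/2}$. We also prove that the periodic terms in the mean and variance are not constant. In particular, the expected number of deepest leaves of a binary search tree does not converge.

## 1. Introduction

The binary search tree starts from one leaf and grows by splitting a uniformly chosen leaf into two. When it has $n$ leaves, let $H_n$ be its height and $F_n$ the number of leaves at depth $H_n$. If each leaf splits at rate 1, we obtain the Yule tree. It has $N_t$ leaves, height $X_t=H_{N_t}$ and $\tilde F_t=F_{N_t}$ deepest leaves, where $(N_t)$ is independent of the discrete trees.

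Let $c=4.311\ldots$ and $\theta=1-1/c$ satisfy $c=2e^\theta$, and put
$$a_t=ct-\frac{3}{2\theta}\log t .$$

### Previous results

Reed [13] and Drmota [7] proved that $EH_n=a_{\log n}+O(1)$ and $\operatorname{Var}H_n=O(1)$. Drmota also described the law of $H_n$ with an implicit centring. Using Aïdékon's theorem [2], Corre [6] proved
$$\sup_{k\in\mathbb Z}|P(X_t\le k)-\phi(k-a_t)|\to0,\qquad \sup_{k\in\mathbb Z}|P(H_n\le k)-\psi(k-a_{\log n})|\to0 .\tag{1}$$
To my knowledge, this remains the finest result on these laws. See [14] for a recent account, and for tightness in general split trees.

We use (1) and the following facts from [6], which rest in part on [1, 5].

* **(K1)** Each of $\phi,\psi$ has the form $x\mapsto E\exp(-Ze^{-\theta x})$ with $0<Z<\infty$. In particular, both have bounded, positive, continuous derivatives.
* **(K2)** $\phi(x)\sim Ce^{x/c}$ at $-\infty$, $1-\phi(x)\sim C'xe^{-\theta x}$ at $+\infty$, and
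$$c\phi'(x)=\phi(x)-\phi(x-1)^2 .\tag{2}$$
* **(K3)** The variables $X_t-a_t$, $t\ge1$, have uniformly exponential tails.

Since $P(N_{\log n}\ge n)$ and $P(N_{\log n}\le n)$ are bounded below, $H_n-a_{\log n}$ also has uniformly exponential tails, and $\psi$ has exponential tails. Since $e^{-t}N_t$ converges to a standard exponential variable $\mathbf e$, (1) gives
$$\phi(x)=E\psi(x-c\log \mathbf e).\tag{3}$$

Let $Q_p(a)$ be the $p$-th cumulant of the law with mass $\phi(k-a)-\phi(k-1-a)$ at $k-a$, $k\in\mathbb Z$. Define $R_p$ likewise from $\psi$. These functions are continuous and 1-periodic. The $p$-th cumulants of $X_t-a_t$ and $H_n-a_{\log n}$ are $Q_p(a_t)+o(1)$ and $R_p(a_{\log n})+o(1)$.

These results do not decide whether the moments really oscillate. Robson conjectured that $EF_n$ converges. Drmota [8] reduced this to the constancy of a periodic function, and showed that any oscillation is very small. Numerically, $EF_n$ increases up to $n=10^5$ (see [6]). Corre lists as open the convergence of $EX_t-a_t$, $\operatorname{Var}X_t$, $E\tilde F_t$ and $EF_n$, and the monotonicity of $EF_n$.

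### New results

Write $\tilde O(t^{-a})$ for a quantity that is $O(t^{-a+\eta})$ for every $\eta>0$. Put
$$\gamma=\frac{3}{\theta^2}\sqrt{\frac{2\pi}{c}}\approx6.14,\qquad \hat a_t=a_t-\frac{\gamma}{\sqrt t}.$$

**Theorem 1.**
$$\sup_{k\in\mathbb Z}|P(X_t\le k)-\phi(k-\hat a_t)|=\tilde O(t^{-1}),\qquad \sup_{k\in\mathbb Z}|P(H_n\le k)-\psi(k-\hat a_{\log n})|=\tilde O((\log n)^{-1}).$$

By (K1), the errors in (1) therefore have exact order $t^{-1/2}$ and $(\log n)^{-1/2}$. By the exponential tails, we also get
$$EH_n=\hat a_{\log n}+R_1(\hat a_{\log n})+\tilde O((\log n)^{-1}),$$
with corresponding expansions for all cumulants in both models.

**Theorem 2.** *None of the functions $Q_p$ $(p\ge1)$, $R_1$, $R_2$ is constant. Hence no cumulant of $X_t-a_t$ converges, and neither $EH_n-a_{\log n}$ nor $\operatorname{Var}H_n$ converges. Moreover,*
$$\liminf_{n\to\infty} EF_n<c<\limsup_{n\to\infty} EF_n ,$$
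*and the same holds for $E\tilde F_t$. Thus Robson's convergence conjecture is false, and $EF_n$ is not eventually monotone.*

The $t^{-1/2}$ term is the correction predicted for pulled fronts by Ebert and van Saarloos [9]. For the Fisher–KPP partial differential equation it was proved by Nolen, Roquejoffre and Ryzhik [12] and refined by Graham [11]. I know of no earlier proof for these trees.

Section 2 proves Theorem 1. It uses the steepness comparison of Kolmogorov, Petrovskii and Piskunov, a version of which appears in [7]. It also uses the principle that front location controls front shape [3], and an identity inspired by Berestycki, Brunet and Derrida [4].

Sections 3–5 prove Theorem 2, independently of Section 2. We continue $\phi$ to the edge of the widest strip in which it is bounded. Using ideas from Wiman–Valiron theory and a renormalisation argument, we show that the periodic functions blow up there.

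## 2. Proof of Theorem 1

### 2.1 The shape of the front

Let $T_n$ be the first time the height reaches $n$. Then $T_0=0$ and $T_{n+1}\overset d=\mathbf e+\min(T_n,T_n')$, where a prime denotes an independent copy. By induction, $e^tP(T_n>t)$ has a finite positive limit for $n\ge1$.

Choose $\ell_n$ so that the distribution function $\phi_n$ of $n+\ell_n-cT_n$ satisfies $\phi_n(x)\sim e^{x/c}$ at $-\infty$. Let $\phi_\infty$ be the translate of $\phi$ with the same normalisation. Put $\delta_n=\ell_{n+1}-\ell_n$ and
$$\mathcal TF(x)=\frac1c\int_x^\infty e^{(x-y)/c}F(y)^2dy .$$
Then
$$\phi_{n+1}(x)=\mathcal T\phi_n(x-1-\delta_n),\qquad \phi_\infty(x)=\mathcal T\phi_\infty(x-1).\tag{4}$$

**Lemma 3.** *We have $\ell_n=\frac3{2\theta}\log n+O(1)$ and $0\le\delta_n\le C/n$. The function $w_n=\phi_n-\phi_\infty$ is nonnegative, and for $0<r<\theta$,*
$$I_n:=\int e^{rx}w_n(x)\,dx\le C_r/n .\tag{5}$$
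*For all $K>0$, $\eta\in(0,1)$ and large $n$,*
$$\phi_\infty(x)\le\phi_n(x)\le\phi_\infty(x+n^{-1+\eta})\qquad(x\le K\log n).\tag{6}$$

*Proof.* Call a distribution function $F$ *steeper* than $G$ if, for all $h$ and $x_0$, the inequality $F(x_0)>G(x_0+h)$ implies $F(x)\ge G(x+h)$ for all $x>x_0$.

The map $\mathcal T$ preserves this relation. Indeed, if an integrand is first nonpositive and then nonnegative, its integral over $[x,\infty)$ cannot become negative after being positive. The function $1_{[0,\infty)}$ is steeper than every distribution function. Hence $\phi_n$ is steeper than both $\phi_{n+1}$ and $\phi_\infty$.

Taking $h<0$ and $x_0\to-\infty$, and then $h\uparrow0$, gives $\phi_n\ge\phi_{n+1}\ge\phi_\infty$. So the laws $\phi_n$ are tight, and (1) gives the estimate for $\ell_n$. Letting $x\to-\infty$ in (4) gives
$$e^{(1+\delta_n)/c}=\frac1c\int e^{-y/c}\phi_n^2\,dy,\qquad e^{1/c}=\frac1c\int e^{-y/c}\phi_\infty^2\,dy .$$
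Thus $\delta_n$ is nonnegative and nonincreasing, and $n\delta_{2n}\le\ell_{2n}-\ell_n=O(1)$. Also,
$$e^{-x/c}w_{n+1}(x)=\frac1c\int_{-\infty}^xe^{-y/c}\big[\phi_\infty(y-1)^2-\phi_n(y-1-\delta_n)^2\big]dy\le1-e^{-\delta_n/c}.$$
For the last step, replace $\phi_n$ by $\phi_\infty$ and extend the integral to $\mathbb R$. Hence $w_n(x)\le Ce^{x/c}/n$.

Integrate $\phi_{n+1}(x+\delta_n)-\phi_\infty(x)$ against $e^{rx}$. By (4) and $I_{n+1}\le I_n$, for every $A$,
$$I_n+\frac Cn\ \ge\ \frac{e^r}{1+cr}\int e^{rx}(\phi_n+\phi_\infty)w_n\,dx\ \ge\ \frac{2e^r\phi_\infty(A)}{1+cr}\Big(I_n-\frac{C_A}n\Big).$$
The line $1+cr$ is tangent to $2e^r$ at $r=\theta$. So the last prefactor exceeds 1 for large $A$, which proves (5).

Suppose the upper bound in (6) fails at some point below $x_1=K\log n$, and put $\Delta=n^{-1+\eta}$. Steepness and (K2) give
$$I_n\ge e^{rx_1}\int_{x_1}^\infty(\phi_\infty(x+\Delta)-\phi_\infty(x))\,dx\ge\Delta\, n^{-K(\theta-r)} .$$
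This contradicts (5) when $K(\theta-r)<\eta$. ∎

### 2.2 Two convolution equations

Let $V_m=cT_m-m$ and $Y_m=\max(V_m,V'_m)$, so that $P(\ell_m-Y_m>x)=(1-\phi_m(x))^2$. Let $\xi$ have tail $(1-\phi_\infty)^2$. Suppose $f$ is locally Lipschitz and
$$|f(v)|+|f'(v)|\le Ae^{-\theta v}(1+|v-\ell_m|)^3.$$
Integration by parts, (K2) and (5) with $r=\theta/2$ give $Ef(Y_m)=Ef(\ell_m-\xi)+O(Am^{-5/2})$. Since $\delta_m=O(1/m)$,
$$Ef(Y_m)=O(Am^{-3/2}),\qquad Ef(Y_{m+1})-Ef(Y_m)=O(Am^{-5/2}).\tag{7}$$

Put $s_m=Ee^{-\theta Y_m}-2\cdot1_{m=0}$ and $p_m=E[Y_me^{-\theta Y_m}]$. The same comparison with $\xi$ gives constants $\sigma>0$ and $\sigma'$ such that
$$s_m=\sigma e^{-\theta\ell_m}(1+O(1/m))\asymp m^{-3/2},\qquad p_m=s_m(\sigma'-\theta^{-1}\log s_m)+O(m^{-5/2}).\tag{8}$$
By (7), $p_{m+1}-p_m=\tilde O(m^{-5/2})$.

Define $\kappa_j$ by $\sum_j\kappa_jz^j=-\sqrt{2(1-z)}$. Then $\sum\kappa_j=0$ and $\kappa_j=(2\pi)^{-1/2}j^{-3/2}+O(j^{-5/2})$.

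**Lemma 4.** $(\kappa*s)_n=\tilde O(n^{-5/2})$ *and* $s_n=(\kappa*p)_n+\tilde O(n^{-5/2})$.

*Proof.* Put $\mathcal Pg(v)=Eg(v+\mathbf e-1)$. We have $V_{m+1}\overset d=\min(V_m,V_m')+c\mathbf e-1$ and $1+c\theta=c=2e^\theta$. Hence, for bounded $g$,
$$E[e^{-\theta V_{m+1}}g(V_{m+1})]=E[e^{-\theta V_m}\mathcal Pg(V_m)]-\tfrac12E[e^{-\theta Y_m}\mathcal Pg(Y_m)].\tag{9}$$

For $y\ge0$, let $q_j(y)=e^{-y-j}A_j(y)$, where $A_0=1$ and $A_j(y)=y(y+j)^{j-1}/j!$. These are the generalised Poisson probabilities, so $\sum_jq_j(y)=1$. Take $L\in\{5\log n,10\log n\}$, and set $g_j(v)=q_j((L-v)_+)$ and $g_{-1}=0$.

Since $A_j'(y)=A_{j-1}(y+1)$,
$$\int_0^{y+1}e^{-u}q_{j-1}(y+1-u)\,du=q_j(y)-e^{-y-j}A_j(-1),$$
and $e^{-j}|A_j(-1)|\le1$. Therefore $|\mathcal Pg_{j-1}(v)-g_j(v)|\le C\min(1,e^{v-L})\le Ce^{\theta(v-L)}$ for all $j\ge0$. Apply (9) with $g=g_{n-m-1}$ and sum over $0\le m\le n$:
$$\sum_{m=0}^nE[e^{-\theta Y_m}g_{n-m}(Y_m)]=2q_n(L)+O(ne^{-\theta L}).\tag{10}$$

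Write $q_j(y)=1_{j=0}+y\kappa_j+r_j(y)$. Then $\sum_jr_j(y)=0$, and
$$|r_j(y)|+|r_j'(y)|\le C(1+y)^3(1+j)^{-5/2}.$$
This follows from Stirling's formula, because for $j\ge1$ the function $e^{-y}(1+y/j)^{j-1}$ equals 1 at $0$ and has logarithmic derivative $-(1+y)/(j+y)$.

Let $B_m(j)=E[e^{-\theta Y_m}r_j((L-Y_m)_+)]$. Since $\sum_jB_n(j)=0$, (7) gives
$$\sum_{j=0}^nB_{n-j}(j)=\sum_{j\le n/2}\big(B_{n-j}(j)-B_n(j)\big)+\sum_{n/2<j\le n}B_{n-j}(j)-\sum_{j>n/2}B_n(j)=O(L^3n^{-5/2}).$$
Replacing $(L-Y_m)_+$ by $L-Y_m$ in the terms containing $\kappa$ costs $O(e^{-\theta L})$. So (10) becomes
$$s_n+L(\kappa*s)_n-(\kappa*p)_n=\tilde O(n^{-5/2}).$$
The two values of $L$ give the two assertions. ∎

### 2.3 The position of the front

We need the following estimate. If $\frac32\le\alpha\le\frac52$, $e_m=\tilde O(m^{-\alpha})$ and $e_{m+1}-e_m=\tilde O(m^{-5/2})$, then
$$(\kappa*e)_n=\kappa_n\sum_me_m+\tilde O\big(n^{-(\alpha+5/2)/2}\big).\tag{11}$$
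Indeed, the terms $\kappa_{n-m}e_m$ with $m\le n/2$ sum to $\kappa_n\sum e_m+\tilde O(n^{-5/2}+n^{-1/2-\alpha})$. Since $\sum\kappa_j=0$, the other terms sum to
$$\sum_{j<n/2}\kappa_j(e_{n-j}-e_n)+\tilde O(n^{-1/2-\alpha}).$$
Finally, $\sum_{j\ge1}j^{-3/2}\min(n^{-\alpha},jn^{-5/2})=O(n^{-(\alpha+5/2)/2})$.

Identify sequences with their generating functions. By Lemma 4, $\sqrt{1-z}\,s(z)$ has coefficients $\tilde O(n^{-5/2})$, and it vanishes at $z=1$. So it equals $(1-z)e(z)$, where $e$ satisfies the hypotheses of (11) with $\alpha=3/2$. Thus $s(z)=\sqrt{1-z}\,e(z)$, and
$$s_n=An^{-3/2}+\tilde O(n^{-2}),$$
where $A>0$ by (8). Hence the following holds for $\alpha=2$:
$$s_n=An^{-3/2}-\frac{3\sqrt{2\pi}}{\theta}An^{-2}+\tilde O(n^{-\alpha}).\tag{12}$$

Assume (12) for some $\alpha\in[2,5/2)$. By (8),
$$p_m=\tfrac{3A}{2\theta}m^{-3/2}\log m+c_1m^{-3/2}+(c_2\log m+c_3)m^{-2}+\tilde O(m^{-\alpha}).$$
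Put $\mathcal L=\log\frac1{1-z}$. The standard coefficient expansions of $(1-z)^a\mathcal L^j$ [10, §VI.2] give
$$p(z)=\sqrt{1-z}\,\Big(-\frac{3\sqrt\pi A}{\theta}\mathcal L+c_1'\Big)+(1-z)(c_2'\mathcal L^2+c_3'\mathcal L)+e(z),$$
with a new sequence $e$ satisfying the hypotheses of (11).

Multiply by $-\sqrt{2(1-z)}$. We have $[z^n](1-z)\mathcal L=-n^{-2}+O(n^{-3})$ and $[z^n](1-z)^{3/2}\mathcal L^j=\tilde O(n^{-5/2})$. So Lemma 4 and (11) give (12) with $\alpha$ replaced by $(\alpha+5/2)/2$; the leading coefficient is necessarily still $A$. By iteration, (12) holds with $\alpha=5/2$. Now (8) gives
$$\ell_n=\frac3{2\theta}\log n+\text{const}+\frac{3\sqrt{2\pi}}{\theta^2\sqrt n}+\tilde O(n^{-1}).$$

We have $P(X_t\le n-1)=\phi_n(n+\ell_n-ct)$. Use (6) with $n=ct+O(\log t)$, and identify the translation constant by (1). For all $K,\eta>0$, large $t$ and $|k-a_t|\le K\log t$, we obtain
$$\phi(k-\hat a_t-t^{-1+\eta})\le P(X_t\le k)\le\phi(k-\hat a_t+t^{-1+\eta}).\tag{13}$$
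For $K$ large, monotonicity and the tails of $\phi$ handle the remaining $k$. This proves the first half of Theorem 1.

### 2.4 The binary search tree

Start from a binary search tree with $M$ leaves $u$, of depths $|u|$, and run the Yule dynamics for time $s$. The resulting number $N$ of leaves is independent of the discrete trees. It is a sum of $M$ independent geometric variables of mean $e^s$, and
$$P(H_N\le k)=E\prod_uP(X_s\le k-|u|).\tag{14}$$

First let $s\to\infty$ with $M$ and $k-a_s$ fixed. Let $\Gamma_M$ be a Gamma$(M)$ variable. By (1) and the Lipschitz continuity of $\psi$, uniformly in $x$,
$$E\prod_u\phi(x+c\log M-|u|)=E\psi\big(x-c\log(\Gamma_M/M)\big)=\psi(x)+O(M^{-1/2}).\tag{15}$$

Now take $t=\log n$, $M=\lceil t^3\rceil$ and $s_\pm=t-\log M\pm1/t$. By Chebyshev's inequality, the corresponding sizes satisfy $N_-\le n\le N_+$ with probability $1-O(1/t)$. Hence
$$P(H_{N_+}\le k)-O(1/t)\le P(H_n\le k)\le P(H_{N_-}\le k)+O(1/t).$$
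For a suitable $K'$, all depths $|u|$ are at most $K'\log t$ with probability $1-O(1/t)$. Also, $\hat a_{s_\pm}=\hat a_t-c\log M+\tilde O(1/t)$.

For $|k-a_t|\le K\log t$, apply (13) to each factor in (14), and then use (15). This gives $P(H_n\le k)=\psi(k-\hat a_t)+\tilde O(1/t)$. Monotonicity and the tails of $\psi$ handle the other $k$. Theorem 1 is proved. ∎

## 3. The wave in the complex plane

In Sections 3 and 4 we use only that $c>0$ and that $\phi:\mathbb R\to[0,1]$ solves (2) and tends exponentially fast to $0$ at one end and to $1$ at the other.

**Lemma 5.** *The function $\phi$ is entire and is bounded on some horizontal strip around $\mathbb R$. In every horizontal strip, $\phi(z)\to\phi(-\infty)$ exponentially fast as $\Re z\to-\infty$.*

*Proof.* The function $v=\phi-\phi(-\infty)$ solves $cv'=v-2\phi(-\infty)v(\cdot-1)-v(\cdot-1)^2$. Put $m=\sup_{(-\infty,x]}|v|\le1$. Repeated differentiation gives $\sup_{(-\infty,x]}|v^{(j)}|\le V^{(j)}(0)$, where $cV'=3V+V^2$ and $V(0)=m$.

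The Taylor series of $V$ converges on a fixed disc. On any given disc, it converges with sum $O(m)$ once $m$ is small. This gives the bounded strip, and the extension to the far left of every strip. Solving (2) as a linear equation extends $\phi$ to the right, one unit at a time. ∎

Let $\rho>0$ be the supremum of those $r$ for which $\phi$ is bounded on $|\Im z|\le r$. For a compact set $K$, let $K^h$ be its closed $h$-neighbourhood, and put
$$\|K\|_n=\max\big(1,\max_{z\in K}|\phi(z+n)|\big).$$
By (2) and Cauchy's estimate, $\|K\|_n^2\le(1+c/h)\|K^h\|_{n+1}$. Iterating with $h/2,h/4,\dots$ gives, for $0<h\le1$,
$$\|K\|_n\le\frac{4(1+c)}h\,\liminf_{k\to\infty}\|K^h\|_{n+k}^{2^{-k}} .\tag{16}$$
If $\rho$ were infinite, (16) would make $\phi$ bounded on $\mathbb C$, hence constant. So $\rho<\infty$, and (16) gives
$$|\phi(z)|\le C/(\rho-|\Im z|)\qquad(|\Im z|<\rho).\tag{17}$$

In the forward direction we use
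$$\phi(z)=e^{(z-z_0)/c}\phi(z_0)-\frac1c\int_{z_0}^ze^{(z-\zeta)/c}\phi(\zeta-1)^2d\zeta .\tag{18}$$
For $n\ge0$, put $M_n(t)=\|[0,1]^{\rho e^t}\|_n$. By the three circles theorem, $\log M_n$ is a supremum of convex nondecreasing functions, so it is convex and nondecreasing. Applying (18) along radii gives, for $s\le t\le1$,
$$M_{n+1}(t)\le e^{C(t-s)}\Big[M_{n+1}(s)+\int_s^tD_n\Big],\qquad D_n(t):=\frac\rho c\,e^tM_n(t)^2.\tag{19}$$

With $z_0$ real, (18) gives $M_{n+1}(1)\le CM_n(1)^2$, so $\log M_n(1)\le C2^n$. By (17), $M_n(-2^{-n})\le C2^n$. Convexity now gives
$$M_n(t)\le C2^ne^{C2^nt}\qquad(0\le t\le1).\tag{20}$$

Moreover, $\sup_nM_n(0)=\infty$. Indeed, if $M_n(0)\le B$ for all $n$, then (19) and induction give $M_n(t)\le2B$ for all $n$ and some $t>0$. This contradicts the definition of $\rho$.

By Vitali's theorem, $M_n(t)\to1$ for each $t<0$. Therefore
$$\epsilon_n:=\inf\{\epsilon\ge0:M_n(-\epsilon)\le2\}\longrightarrow0.$$
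Fix a small $\epsilon_*>0$. For large $n$ and $t\le0$, (19) with $s=-\epsilon_*$ gives
$$M_{n+1}(t)\le e^{C\epsilon_*}\big[\tfrac32+C\epsilon_*+C\epsilon_nM_n(t)^2\big].$$
So for large $n$,
$$t\le0\ \text{ and }\ \epsilon_nM_n(t)^2\le\epsilon_*\quad\Longrightarrow\quad M_{n+1}(t)\le2 .\tag{21}$$
In particular $\epsilon_n>0$ for large $n$, since otherwise $M_n(0)$ would stay bounded.

Convexity between $-\epsilon_n$ and $-\epsilon_n/10$, together with (17), gives $M_n(-0.6\epsilon_n)\le C\epsilon_n^{-4/9}$. By (21), $\epsilon_{n+1}\le0.6\epsilon_n$ eventually. Thus
$$\epsilon_n=O(0.6^n).\tag{22}$$

**Lemma 6.** *There is $b>0$ such that, for $n\ge0$, $x\in[-1,2]$ and $0\le d\le\rho$,*
$$|\phi(x+n+i(\rho-d))|\le C2^{n/20}+C2^ne^{-b2^nd}.$$

*Proof.* We first note a local Bernstein inequality. If $f$ is entire, $R\ge1$ and $|f(w)|\le e^{|\Re w|}$ on $|\Re w|\le R$, then
$$|f'(0)|\le1+C/R.\tag{23}$$
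To see this, integrate $f(w)/(w^2\cosh w)$ around the rectangle $|\Re w|\le R$, $|\Im w|\le\pi j$, and let the integer $j$ tend to infinity. The integral is $O(1/R)$. The residue at $0$ is $f'(0)$, and the other residues have total modulus at most $\sum_{k\in\mathbb Z}\pi^{-2}(k+\frac12)^{-2}=1$.

For large $n$, define $t_n$ by $M_n(t_n)=2^{n/20}$, and let $\Lambda_n$ be the right derivative of $\log M_n$ at $t_n$. By (22), we may apply (21) at $\min(t_n,0)$. Since $\epsilon_{n+1}>0$, this shows that $-\epsilon_n<t_n<0$ and $M_{n+1}(t_n)\le2$.

Write $M=M_{n+1}$, $\Lambda=\Lambda_{n+1}$ and $R=n/100$. On $[t_n,t_{n+1}]$, the function $\log M$ is $\Lambda$-Lipschitz and increases by at least $2R$. In particular, $\Lambda\ge2R/\epsilon_n$. Choose $\tau$ with $M(\tau)=e^{-R}M(t_{n+1})$. Then $[\tau-R/\Lambda,\tau+R/\Lambda]\subset[t_n,t_{n+1}]$.

Apply (23) to $w\mapsto\phi(x+n+1+\zeta e^{w/\Lambda})/M(\tau)$, for $x\in[0,1]$ and $|\zeta|=\rho e^\tau$. Together with (2), this gives
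$$D_n(\tau)\le(1+C/R)\,\Lambda M(\tau).$$
Put $q=2\Lambda_n/\Lambda$. The function $\log D_n$ has slope at least $q\Lambda$ beyond $t_n$. So (19), with $s=t_n$, gives
$$M(\tau)e^{-R/2}\le M\Big(\tau-\frac R{2\Lambda}\Big)\le(1+C/R)\big[2+q^{-1}e^{-qR/2}M(\tau)\big].$$
Since $M(\tau)\ge e^R$, we get $qe^{(q-1)R/2}\le1+C/R$, and hence $q\le1+C/n^2$. These losses are summable, so $\Lambda_n\ge b_02^n$ for some $b_0>0$.

Finally, $M_n(t)\le2^{n/20}$ for $t\le t_n$, and $M_n(t)\le M_n(0)e^{\Lambda_nt}$ for $t_n\le t\le0$. The lemma follows from (20). ∎

**Lemma 7.** *Fix $p\ge0$. Uniformly for $z=x+i(\rho-2^{-N})$ with $x\in[-1,2]$, as $N\to\infty$,*
$$\sum_{|k|>K}|k|^p\,\big|\phi(z+N+k)-\phi(\operatorname{sgn}(k)\infty)\big|\le(\omega_p(K)+o(1))\,2^N,$$
*where $\omega_p(K)\to0$ as $K\to\infty$.*

*Proof.* By Lemma 5, the terms with $k<-N$ contribute $O(N^p)$. By Lemma 6, those with $K<|k|\le N$ contribute at most
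$$o(2^N)+C2^N\sum_{|k|>K}|k|^p2^ke^{-b2^k}.$$
For the rest, let $e_j(y)=|\phi(x+2N+j+iy)-\phi(+\infty)|$, where $j\ge0$ and $0\le y\le\rho-2^{-N}$. By (22), $|\phi|\le2$ at all these points. So (18) gives $e_{j+1}(y)\le Ce^{-\eta j}+C\int_0^ye_j$ for some $\eta>0$. Iteration yields
$$e_j\le C\sum_{l\le j}e^{-\eta(j-l)}\frac{(C\rho)^l}{l!}=O(e^{-\eta j}).$$
These terms therefore contribute $O(N^p)$. ∎

## 4. An oscillation at the edge of the strip

For $x\in[-1,2]$, put
$$f_{n,x}(s)=-\frac ic\,2^{-n}\phi(x+n+i\rho-i2^{-n}s).$$
We often drop $x$ from the notation. By (20), these functions are locally uniformly bounded on $\mathbb C$. Equation (2) becomes
$$f_{n+1}'(s)=-\tfrac14f_n(s/2)^2-\tfrac ic\,2^{-n-1}f_{n+1}(s).\tag{24}$$

On $[0,\infty)$, with the supremum norm $\|\cdot\|$, define
$$G_{n,x}=f_{n,x}1_{[0,n/b]},\qquad \mathcal RG(s)=\frac12\int_{s/2}^\infty G^2,\qquad E_\lambda(s)=4\lambda e^{-\lambda s}\quad(\Re\lambda>0).$$
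Then $\mathcal R(\zeta E_\lambda)=\zeta^2E_\lambda$.

Lemma 6 says that $|f_n(s)|\le Ce^{-bs}+C2^{-0.95n}$ on $[0,\rho2^n]$. Integrating (24) from $s$ to $2n/b$, we obtain for large $n$
$$|G_n(s)|\le Ce^{-bs/2},\qquad\|G_{n+1}-\mathcal RG_n\|\le C2^{-0.95n}.\tag{25}$$
On any class of functions with a common exponentially decaying bound, $\mathcal R$ is Lipschitz and $\|\mathcal RG\|\le C\|G\|^{3/2}$. Also, $\mathcal R$ maps such a class into another one. Hence we can fix $\delta>0$ such that
$$\|G_n\|\le2\delta\ \Longrightarrow\ \|G_{n+1}\|\le\tfrac14\|G_n\|+C2^{-0.95n}.\tag{26}$$

By (26), the compact sets $\{x\in[0,1]:\|G_{n,x}\|\ge2\delta\}$ decrease for large $n$. None of them is empty. Otherwise (26) and Lemma 6 would give $M_n(0)=O(2^{n/20})$, and (21)–(22) would force $\epsilon_n=0$ eventually. So we can fix $x_*\in[0,1]$ with
$$\|G_{n,x_*}\|\ge2\delta\quad\text{for all large }n.\tag{27}$$

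**Lemma 8.** *There are $\mu>0$ and $|\zeta|=1$ such that $\|G_{n,x_*}-\zeta E_\mu\|\to0$ along a subsequence.*

*Proof.* **Step 1: a limiting system.** Let $B_r$ be the closed disc of small radius $r$ about $z_*=x_*+i\rho$. Apply (18) from $z_*-ir$, and use (17). This shows that $W_n=\max(1,r\|B_r\|_n)$ satisfies $W_{n+1}\le C_1W_n^2$, with $C_1\ge1$ independent of $r$. Hence $2^{-n}\log(C_1W_n)$ decreases to a limit $U(r)\ge0$. Together with (16), this gives
$$C_1\max(1,r\|B_r\|_n)\ge e^{2^nU(r)},\qquad \|B_r\|_n\le Ch^{-1}e^{2^nU(r+h)}.\tag{28}$$

By (20), $\mu:=\limsup_{r\to0}U(r)/r$ is finite. Choose $r_j\to0$ attaining this limit, and integers $n_j$ with $2^{n_j}r_j\to\sigma\in[1,2]$. Along a further subsequence, the limits
$$u_k(w)=\lim_j2^kf_{n_j+k,x_*}(-2^kw)\qquad(k\ge0)$$
exist locally uniformly on $\mathbb C$. By (24), Lemma 6, and (28) with $h=2^{-n_j-k}$,
$$u_{k+1}'=u_k^2,\qquad |u_k(w)|\le C2^ke^{b2^k\Re w}\ \ (\Re w\le0),\qquad |u_k(w)|\le C2^ke^{\mu2^k|w|}.$$
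By (25) and (27), $u_k\not\equiv0$. Put $P_k(r)=\max_{|w|\le r}|u_k(w)|$. The first bound in (28) gives
$$C\max(1,P_k(\sigma))\ge e^{2^k\mu\sigma}.\tag{29}$$

**Step 2: a sharp upper bound.** Let $\alpha_k=\sup_{i\mathbb R}|u_k|$, so that $0<\alpha_k\le C2^k$. Bernstein's inequality for functions of exponential type gives $\alpha_k^2\le\mu2^{k+1}\alpha_{k+1}$. Thus $\mu>0$.

Each term of the bounded sequence $\alpha_k/(4\mu2^k)$ is at least the square of the previous term. So all its terms are at most 1. By the Phragmén–Lindelöf principle,
$$|u_k(w)|\le4\mu2^k\exp\big(\mu2^k(\Re w)_+\big).$$

**Step 3: equality.** Fix $l$ with $2^l\mu>2$. The function $\beta(w)=u_l(w)e^{-\mu2^lw}/(4\mu2^l)$ has modulus at most 1 on the right half-plane. Suppose it is not a constant of modulus 1.

By the Schwarz–Pick lemma, there is $\eta'>0$ with $1-|\beta(w)|\ge\eta'\Re w$ for $|w|\le\sigma$, $\Re w>0$. So for some $\eta\in(0,\frac12]$ and $\mu'=(1-\eta)\mu$, we have $P_l(r)\le4\mu2^le^{\mu'2^lr}$ on $[0,\sigma]$. Put
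$$d=-2^{-l}\log(1-\eta),\qquad \Psi_k(r)=4\mu'2^k\exp\big(2^k(\mu'r+d)\big).$$
Then $\Psi_{k+1}'=\Psi_k^2$, $P_l\le\Psi_l$ on $[0,\sigma]$, and $P_k(0)\le\Psi_k(0)$ for $k\ge l$. Since $P_{k+1}(r)\le P_{k+1}(0)+\int_0^rP_k^2$, induction gives $P_k\le\Psi_k$ on $[0,\sigma]$ for all $k\ge l$.

Now (29) yields $\eta\mu\sigma\le d\le2^{1-l}\eta$, contrary to the choice of $l$. Hence $\beta\equiv\zeta$ with $|\zeta|=1$. Thus $f_{n_j+l,x_*}\to\zeta E_\mu$ locally uniformly, and (25) completes the proof. ∎

**Lemma 9.** *There are $d_0>0$ and $n_1$ with the following property. Suppose $x\in[-1,2]$, $n_1\le n_0\le N$, $\|G_{N,x}\|\ge\delta$, and $\|G_{n_0,x}-\zeta E_\mu\|<d_0$ with $|\zeta|=1$. Then for $n_0\le n\le N$ there are $\zeta_n,\lambda_n\in\mathbb C$, with $|\zeta_n|\asymp1$ and $|\lambda_n-\mu|\le\mu/2$, such that*
$$\|G_{n,x}-\zeta_nE_{\lambda_n}\|+|\lambda_n-\lambda_{n-1}|\le C2^{-0.9(n-n_0)}\qquad(\lambda_{n_0-1}:=\mu).$$
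*The constants do not depend on $x,n_0,N$.*

*Proof.* The derivative of $\mathcal R$ at $E_\lambda$ is $L_\lambda h(s)=\int_{s/2}^\infty E_\lambda h$. As an operator on bounded functions, it depends smoothly on $\lambda$. Write $h=e^{-\mu s}k$. Then
$$L_\mu^mh=2^me^{-\mu s}\,\Pi^mk,\qquad \Pi k(s):=E\,k\Big(\frac s2+\frac{\mathbf e}{2\mu}\Big).$$
We have $(\Pi k)'(s)=\mu(\Pi k(s)-k(s/2))$, and also $(\Pi k)'=\frac12\Pi(k')$ for absolutely continuous $k$. Moreover, $\Pi e^{as}=e^{as/2}/(1-a/(2\mu))$. Together these give
$$|(\Pi^mk)''(s)|\le C4^{-m}\|h\|e^{\mu s/4}\qquad(m\ge2).$$
By Taylor's formula, there are $a,a'=O_m(\|h\|)$ such that
$$\|L_\mu^mh-(a+a's)e^{-\mu s}\|\le C2^{-m}\|h\|,$$
with $C$ independent of $m$.

The functions $e^{-\mu s}$ and $se^{-\mu s}$ span the tangent space of the family $\{\zeta E_\lambda\}$ at $E_\mu$. So the term $(a+a's)e^{-\mu s}$ can be absorbed by changing $\zeta$ and $\lambda$ by $O_m(\|h\|)$.

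By (25) and (26), $\delta\le\|G_n\|\le C$ for $n_0\le n\le N$. Suppose $G_n=\zeta(E_\lambda+h)$, with $|\lambda-\mu|$ and $\|h\|$ small. Then $|\zeta|\asymp1$, and $h$ has a uniform exponentially decaying bound. Hence
$$\mathcal R^m(E_\lambda+h)=E_\lambda+L_\lambda^mh+O_m(\|h\|^{3/2}).$$
By homogeneity of $\mathcal R$ and (25), $G_{n+m}=\tilde\zeta(E_{\tilde\lambda}+\tilde h)$, where $|\tilde\lambda-\lambda|\le C_m\|h\|$ and
$$\|\tilde h\|\le\big(C2^{-m}+C_m|\lambda-\mu|+C_m\|h\|^{1/2}\big)\|h\|+C_m2^{-0.95n}.$$

Choose $m$ with $C2^{-m}\le\frac142^{-0.9m}$, then $d_0$ small, and then $n_1$ large. Induction along $n=n_0+jm$ gives $\|h\|\le d_02^{-0.9(n-n_0)}$, while $\lambda$ moves by $O_m(d_0)$ in total. Intermediate values of $n$ follow from (25) and the Lipschitz property of $\mathcal R$. ∎

**Proposition 10.** *For large $N$ we have $|f_{N,x_*}(0)|\ge\delta$. Moreover,*
$$f_{N,x_*}(s)=f_{N,x_*}(0)\,e^{-\mu s}+o(1),$$
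*uniformly for $|\Im s|\le2^{0.42N}$ and $\Re s$ in a compact subset of $[0,\infty)$.*

*Proof.* Fix a large $n_0$ in the subsequence of Lemma 8. By continuity, the hypothesis of Lemma 9 at time $n_0$ holds for all $x$ in a neighbourhood of $x_*$.

At $x_*$, Lemma 9 applies for every $N$, by (27). So $\lambda_n$ converges, with error $O(2^{-0.9n})$. By Lemma 8, its limit is $\mu$. Also, $|f_{N,x_*}(0)|\ge2\delta-o(1)$.

Now take any $x$ in that neighbourhood with $|f_{N,x}(0)|\ge\delta$, and put $(\zeta,\lambda)=(\zeta_{N-2},\lambda_{N-2})$. Up to $O(2^{-0.9N})$, the functions $G_{N-2},G_{N-1},G_N$ equal $\zeta E_\lambda,\zeta^2E_\lambda,\zeta^4E_\lambda$. By (24) and its derivative,
$$\big(f_{N,x},f_{N,x}',f_{N,x}''\big)(0)=4\lambda\zeta^4\,(1,-\lambda,\lambda^2)+O(2^{-0.9N}).$$

Write $f=f_{N,x_*}$, so that $f(iv+s)=f_{N,x_*+2^{-N}v}(s)$. We have shown that whenever $|v|\le2^{0.42N}$ and $|f(iv)|\ge\delta$,
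$$(f'/f)'(iv)=O(2^{-0.9N}),\qquad f(iv+s)=f(iv)\,e^{s(f'/f)(iv)}+o(1)\quad(s\ge0\text{ bounded}).$$
Also, $(f'/f)(0)=-\mu+O(2^{-0.9N})$. Integrate from $v=0$ for as long as $|f(iv)|\ge\delta$. This gives
$$(f'/f)(iv)=-\mu+o(1),\qquad f(iv)=f(0)e^{-i\mu v}\big(1+O(2^{-0.06N})\big).$$
In particular $|f(iv)|$ never falls to $\delta$, so these estimates hold on the whole range. ∎

## 5. Proof of Theorem 2

### 5.1 The Yule tree

Put
$$m_p(z)=\sum_{k\in\mathbb Z}(z+k)^p\big(\phi(z+k)-\phi(z+k-1)\big).$$
By Lemma 5 and the last step in the proof of Lemma 7, these series define 1-periodic analytic functions on $|\Im z|<\rho$. The function $Q_p(-z)$ is the usual cumulant polynomial in $m_1(z),\dots,m_p(z)$.

For $z$ as in Lemma 7, the recentred moments
$$\tilde m_p(z)=\sum_kk^p\big(\phi(z+N+k)-\phi(z+N+k-1)\big)$$
are $O(2^N)$. By periodicity, on the whole line $\Im z=\rho-2^{-N}$,
$$m_1=O(2^N),\qquad m_2=O(N2^N).\tag{30}$$
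Summation by parts gives
$$m_1(z)-z-N=\tilde m_1(z)=\sum_k\big(1_{k\ge0}-\phi(z+N+k)\big).\tag{31}$$

Take a Schwartz function $g$ whose transform $\hat g(\xi)=\int e^{-i\xi u}g(u)\,du$ is supported in $[-1,1]$, with $\hat g(0)=1$. Put
$$z_N(u)=x_*+2^{-0.6N}u+i(\rho-2^{-N}),\qquad J_N=\int_{\mathbb R}m_1(z_N(u))\,e^{i\mu2^{0.4N}u}g(u)\,du .$$
For fixed $k$ and bounded $u$, Proposition 10 gives
$$2^{-N}\phi(z_N(u)+N+k)=ic\,2^kf_{N+k,x_*}(0)\,e^{-\mu2^k}e^{-i\mu2^k2^{0.4N}u}+o(1).$$

By (30) and Lemma 7, restricting to bounded $u$, and to finitely many terms of (31), changes $2^{-N}J_N$ by an arbitrarily small amount. By the Riemann–Lebesgue lemma, only the term $k=0$ survives. Hence
$$2^{-N}|J_N|=ce^{-\mu}|f_{N,x_*}(0)|+o(1)\ge ce^{-\mu}\delta+o(1).\tag{32}$$

So there are points $z$, with $\Re z\in[0,1]$ and $\Im z=\rho-2^{-N}$, at which $|\tilde m_1(z)|\asymp2^N$. In particular, $Q_1$ is unbounded in the strip. Cumulants of order $p\ge2$ are translation invariant, so at these points
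$$Q_p(-z)=(-1)^{p-1}(p-1)!\,\tilde m_1(z)^p+O(2^{N(p-1)}).$$
Thus every $Q_p$ is unbounded in the strip. By the identity theorem, none is constant on $\mathbb R$.

### 5.2 The mean for the binary search tree

Define $\nu_p$ on $\mathbb R$ as $m_p$, with $\psi$ in place of $\phi$. Write Fourier series as $\sum_k\hat f(k)e^{-2\pi ikx}$. By (3), for $k\ne0$,
$$\hat m_1(k)=\Gamma(1+2\pi ick)\,\hat\nu_1(k),\qquad \hat m_2(k)=\Gamma(1+2\pi ick)\,\hat\nu_2(k)+2c\,\Gamma'(1+2\pi ick)\,\hat\nu_1(k).\tag{33}$$
Since $m_1$ is not constant, neither is $R_1(x)=\nu_1(-x)$.

The height increases exactly when a deepest leaf splits, so $EH_{j+1}-EH_j=EF_j/j$. Hence, for fixed $h>0$,
$$\sum_{n\le j<ne^h}\frac{EF_j-c}j=R_1(a_{\log n}+ch)-R_1(a_{\log n})+o(1).$$
Choose $h$ so that $ch$ is not a period of $R_1$. The function $R_1(\cdot+ch)-R_1$ is nonzero and has mean zero, so it takes both signs. Every point modulo 1 is a limit point of $a_{\log n}$. Therefore
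$$\liminf EF_n<c<\limsup EF_n.$$
The same argument applies to $E\tilde F_t$, which equals $\frac d{dt}EX_t$ by [6].

### 5.3 The variance for the binary search tree

Stirling's formula gives
$$|\Gamma(1+2\pi ick)|\asymp|k|^{1/2}e^{-\pi^2c|k|},\qquad(\Gamma'/\Gamma)(1+2\pi ick)=O(\log(2|k|)).$$
By summation by parts and (K1),
$$2\pi|k\,\hat\nu_1(k)|=\Big|\int e^{2\pi ikx}d\psi(x)\Big|\le|\Gamma(1+2\pi ik/\theta)|,$$
which decays exponentially. Since $m_1$ is unbounded in $|\Im z|<\rho$, (33) forces $\rho':=\rho-\pi c/2>0$. Again by (33), $\nu_1$ and $\nu_2$ are analytic in $|\Im z|<\rho'$.

Below, $L^p$ norms of $\nu_1,\nu_2$ are taken over one period of the line $\Im z=\rho'-2^{-N}$. We show that $\nu_1^2$ is much larger than $\nu_2$ there.

**Upper bound for $\nu_2$.** By (30) and Parseval's identity, for all $j\ge1$,
$$\sum_{0<k\le2^j}\big(|\hat m_1(k)|^2+|\hat m_2(k)|^2\big)e^{4\pi k\rho}\le Cj^24^j.$$
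Using (33) and summing over dyadic blocks,
$$\|\nu_2\|_2^2\le C+C\sum_{j\ge1}j^42^je^{-2^{j-N}}=O(N^42^N).\tag{34}$$

**Lower bound for $\nu_1$.** Expanding $J_N$ in Fourier series and using (33) gives
$$J_N=\int_0^1\nu_1\big(x+x_*+i(\rho'-2^{-N})\big)\,h(x)\,dx,\qquad h(x)=\sum_kh_ke^{2\pi ikx},$$
where
$$h_k=\Gamma(1+2\pi ick)\,e^{\pi^2ck}\;\hat g\big(2^{-0.6N}(2\pi k-\mu2^N)\big).$$
There are $O(2^{0.6N})$ nonzero coefficients, each $O(2^{N/2})$. So $\|h\|_2=O(2^{0.8N})$.

By Stirling's formula, consecutive values of $\Gamma(1+2\pi ick)e^{\pi^2ck}$ have ratio $e^{2\pi ic\log(2\pi ck)}+O(1/k)$. On the relevant range of $k$, this ratio is $\omega+O(2^{-0.4N})$, where $|\omega|=1$ and $\omega$ depends only on $N$. Hence $h_{k+1}-\omega h_k=O(2^{0.1N})$, and
$$\|(e^{-2\pi ix}-\omega)h\|_2=O(2^{0.4N}).$$

Put $W(x)=1+2^{0.4N}|e^{-2\pi ix}-\omega|$. Then $\|Wh\|_2=O(2^{0.8N})$ and $\|1/W\|_4=O(2^{-0.1N})$. By (32) and Hölder's inequality,
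$$2^N\le C|J_N|\le C\|\nu_1\|_4\,\|Wh\|_2\,\|1/W\|_4\le C2^{0.7N}\|\nu_1\|_4 .$$
Thus $\|\nu_1^2\|_2\ge C^{-1}2^{0.6N}$, whereas $\|\nu_2\|_2=O(N^22^{N/2})$ by (34). So $R_2(-z)=\nu_2(z)-\nu_1(z)^2$ is not constant in the strip, and hence not on $\mathbb R$. Theorem 2 is proved. ∎

**Remark.** Corre also proves an analogue of (1) for the saturation level, with a decreasing wave of speed $0.373\ldots$. Sections 3 and 4 cover that wave. Section 5, applied to $1-\phi$ and $1-\psi$, then shows that the analogues of $Q_p$, $R_1$ and $R_2$ are non-constant. Theorem 1 is proved here only for the height.

## References

1. L. Addario-Berry, B. Reed, Minima in branching random walks, *Ann. Probab.* 37 (2009).
2. E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013).
3. J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523.
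4. J. Berestycki, É. Brunet, B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, *EPL* 122 (2018).
5. B. Chauvin, A. Rouault, Connecting Yule process, bisection and binary search tree via martingales, arXiv:math/0410318.
6. P.-A. Corre, Oscillations in the height of the Yule tree and application to the binary search tree, *Random Structures Algorithms* 51 (2017); arXiv:1411.4270.
7. M. Drmota, An analytic approach to the height of binary search trees II, *J. ACM* 50 (2003).
8. M. Drmota, On Robson's convergence and boundedness conjectures concerning the height of binary search trees, *Theoret. Comput. Sci.* 329 (2004).
9. U. Ebert, W. van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, *Physica D* 146 (2000).
10. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
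11. C. Graham, Precise asymptotics for Fisher-KPP fronts, *Nonlinearity* 32 (2019).
12. J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Refined long-time asymptotics for Fisher-KPP fronts, *Commun. Contemp. Math.* 21 (2019).
13. B. Reed, The height of a random binary search tree, *J. ACM* 50 (2003).
14. S. Zhang, Height and diameter of split trees with an application to Plancherel trees, arXiv:2604.25877.
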